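# A short shooting proof of a homoclinic orbit for the Lorenz equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hastings and Troy that the Lorenz equations have a homoclinic orbit. The shooting is based on the monotonicity of $x'/x$, and the main estimate reduces to two polynomial identities. The same proof covers every pair $(s,q)$ with $q>0$ and $3s>2q+1$, and gives an explicit bound on the parameter $R$.

## 1. Introduction

A basic feature of the equations of Lorenz [11] is a homoclinic orbit, meaning a nonconstant solution which tends to the origin as $t\to\pm\infty$. In the notation of (1) below, Hastings and Troy [5, Theorem 1] showed that for every $(s,q)$ near $(10,1)$ such an orbit exists for some $R\in(1,1000)$. The details are in [6]. The difficult part of their argument follows the unstable manifold at $R=1000$ through a succession of numerical estimates.

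Leonov [7] found that $3s>2q+1$ is sufficient for a homoclinic orbit to exist at some $R>1$, and Chen [2] proved that this condition is both necessary and sufficient. Leonov later organized his method as the "fishing principle" [8]. As presented in [10], it combines a general topological statement with a priori bounds for the unstable manifold and separate studies of the two ends of a parameter path, one of them a limiting system. A computer assisted proof at $(s,q)=(10,8/3)$ is in [4]. Our descriptions of [2, 6, 7, 8] rely on the accounts in [5, 9, 10].

The proof given here needs no numerical tracking, limiting system, or stability analysis of the nonzero equilibria. We ask whether $x'/x$ keeps decreasing along the unstable manifold, and we answer this with three lemmas of a few lines each. Apart from the local unstable manifold theorem, only elementary facts about differential equations are used.

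Several ingredients are borrowed. From [5] we take the plan of shooting to the infimum of a set of parameters, and the function $Q=z-x^2/(2s)$, which is our $u/s$. Invariant regions and energy functions for the second order equation satisfied by $x$ are central to Leonov's work. The Riccati substitution is classical, and is applied to the stable manifold of the origin in [1]. Our contribution is the shooting criterion and the lemmas which go with it.

**Theorem 1.** *Suppose that $q>0$ and $\varepsilon=s-(2q+1)/3>0$. Then the system*

$$
\begin{aligned}
x'&=s(y-x),\\
y'&=Rx-y-xz,\\
z'&=xy-qz
\end{aligned}\tag{1}
$$

*has a homoclinic orbit for some $R$ with*

$$
1<R<1+\frac{(2s-q)^2}{s}\Big(2+\frac q\varepsilon\Big)^2 .
$$

*On this orbit $x$ is positive and $\log x$ is strictly concave.*

At $(s,q)=(10,1)$ we have $\varepsilon=9$, and the upper bound is $1+19^4/810<162$. The bound is continuous in $(s,q)$, so it stays below $1000$ in a neighborhood of this point. Thus Theorem 1 contains the homoclinic orbit theorem of [5] in full. At $(10,8/3)$ it gives $R<166$. The range of $(s,q)$ is that of Leonov and Chen, and we do not claim it as new.

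## 2. Proof that there is a homoclinic orbit

Fix $s$ and $q$, and put

$$
a=s+1,\qquad b=4s-2q,\qquad\text{so that}\quad b-a=3\varepsilon>0 .
$$

As shooting parameter we use the positive eigenvalue $\lambda$ of the linearization of (1) at the origin. Set

$$
\rho=s(R-1)=\lambda(\lambda+a),\qquad \kappa=2\lambda+a .
$$

Then $R$ increases from $1$ to $\infty$ as $\lambda$ runs over $(0,\infty)$, and $\rho=\lambda(\kappa-\lambda)<\kappa^2/4$.

Eliminating $y$ from (1) gives $x''+ax'=(\rho-sz)x$. In the half-space $x>0$ we use the coordinates

$$
\xi=\frac{x^2}{4},\qquad u=sz-\frac{x^2}{2},\qquad v=\lambda-\frac{x'}{x},
$$

and we write $w=u+2\xi=sz$. The original variables are recovered from

$$
x=2\sqrt\xi,\qquad y=x\Big(1+\frac{\lambda-v}{s}\Big),\qquad z=\frac ws, \tag{2}
$$

and (1) becomes

$$
\begin{aligned}
\xi'&=2(\lambda-v)\xi,\\
u'&=b\xi-qu,\\
v'&=w-v(\kappa-v).
\end{aligned}\tag{3}
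$$

The linearization of (3) at $(0,0,0)$ is triangular, with eigenvalues $2\lambda$, $-q$ and $-\kappa$. An eigenvector for $2\lambda$ is

$$
(2\lambda+q,\ b,\ \nu),\qquad \nu=\frac{4\lambda+4s}{4\lambda+s+1},
$$

and $\nu>1$ because $s>1/3$. By the unstable manifold theorem (see [3, Chapter 13]), (3) has a solution $p=(\xi,u,v)$ with

$$
e^{-2\lambda t}p(t)\to(2\lambda+q,\ b,\ \nu)\qquad\text{as } t\to-\infty. \tag{4}
$$

We use the standard fact that $p$ depends continuously on $\lambda$, uniformly on each half-line $(-\infty,T]$ in its interval of existence. From now on we consider only this solution, on its maximal interval.

By (3) and (4), $\xi$, $v$ and $v'$ are positive for large negative $t$. The first equation in (3) keeps $\xi$ positive. The second gives $u(t)=b\int_{-\infty}^t e^{-q(t-\tau)}\xi(\tau)\,d\tau$, and therefore

$$
0<u(t)<\frac bq\sup_{\tau\le t}\xi(\tau),\qquad 0<w(t)<\frac{4s}q\sup_{\tau\le t}\xi(\tau). \tag{5}
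$$

Since $w>0$, we have $v'>0$ whenever $v=0$ or $v\ge\kappa$. In particular, $v$ stays positive. Given $v$, the equations for $\xi$ and $u$ are linear, so $p$ exists as long as $v$ is bounded above.

Finally, $\xi$ increases while $v<\lambda$, so (5) shows that

$$
\text{if } v<\lambda \text{ on } (-\infty,t),\ \text{ then } \xi'(t)\ge0 \text{ and } u'(t)>0. \tag{6}
$$

Our shooting set is

$$
A=\{\lambda>0:\ v'>0 \text{ wherever } p \text{ is defined, and } v>\kappa \text{ at some time}\}.
$$

We need three lemmas, which are proved in §3.

**Lemma 1.** *If $v'$ has a zero and $\tau$ is the first one, then $v(\tau)>\lambda$ and $v''(\tau)<0$.*

**Lemma 2.** *The value $\lambda_1$ for which $\kappa=b(2+q/\varepsilon)$ is positive and lies in $A$.*

**Lemma 3.** *Let $m=q\kappa^2/(16s)$ and*

$$
H=\xi(\lambda-v)^2+(m-\xi)(\rho-m-u-\xi).
$$

*If $\lambda\in A$, then $H>0$ at every time at which $v<\lambda$ and $\xi<m$.*

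*Proof of Theorem 1.* We first check that $A$ is open. Given $\lambda_0\in A$, choose $T_0<T$ so that $v<\lambda_0/2$ on $(-\infty,T_0]$ and $v(T)>\kappa$. For $\lambda$ near $\lambda_0$, continuity gives

$$
v<\lambda \text{ on } (-\infty,T_0],\qquad v'>0 \text{ on } [T_0,T],\qquad v(T)>\kappa .
$$

By Lemma 1, $v'$ has no zero before $T_0$. It has none after $T$, because $v'>0$ when $v\ge\kappa$. Hence $\lambda\in A$.

Next, let $\lambda\in A$ and let $t\to-\infty$ in Lemma 3. This gives $m(\rho-m)\ge0$, so $\lambda(\lambda+a)=\rho\ge m>qa^2/(16s)$. Thus $A$ is bounded away from zero. Since $A$ is open and contains $\lambda_1$, its infimum $\lambda^*$ satisfies

$$
0<\lambda^*<\lambda_1,\qquad \lambda^*\notin A .
$$

The corresponding $R$ has $0<s(R-1)<\kappa^2/4<\frac14b^2(2+q/\varepsilon)^2$, which is the bound in the theorem. We now take $\lambda=\lambda^*$.

If $v'$ had a zero, Lemma 1 would give a time $T$ with $v'(T)<0$. This inequality would persist for all nearby $\lambda$, including some in $A$, which is impossible. So $v'>0$ throughout. Because $\lambda^*\notin A$, it follows that $v\le\kappa$. Hence $p$ exists for all $t$, and $v$ increases to a finite limit $v_\infty$.

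Suppose that $v_\infty\le\lambda$. By (6), $\xi$ and $u$ are increasing. They are also bounded, for otherwise (3) would give $v'\to\infty$. So $p$ tends to an equilibrium of (3) with $\xi>0$. At such a point

$$
v=\lambda,\qquad w=\rho,\qquad \xi=\frac{q\rho}{4s}<m,\qquad H=-(m-\xi)^2<0 .
$$

Therefore $v<\lambda$, $\xi<m$ and $H<0$ at some finite time. These strict inequalities persist for nearby $\lambda\in A$, contradicting Lemma 3.

Hence $v_\infty>\lambda$. By (3), $\xi\to0$ exponentially as $t\to\infty$, and then $u\to0$ as well. Since $v$ is bounded, (2) defines a solution of (1), with $x>0$, which tends to the origin as $t\to\pm\infty$. Along it, $(\log x)''=-v'<0$. $\square$

## 3. Proofs of the lemmas

*Proof of Lemma 1.* From (3),

$$
v''=w'-(\kappa-2v)v',\qquad w'=4(s+\lambda-v)\xi-qw .
$$

Since $v'>0$ before $\tau$, we have $w'(\tau)=v''(\tau)\le0$. If $v(\tau)\le\lambda$, then $v<\lambda$ before $\tau$, and (6) gives $w'(\tau)=u'(\tau)+2\xi'(\tau)>0$. Therefore $v(\tau)>\lambda$.

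Suppose that $v''(\tau)=0$. Then $w'(\tau)=0$, so $4(s+\lambda-v)\xi=qw$ at $\tau$. Differentiating once more, we find that at $\tau$

$$
v'''=w''=4(s+\lambda-v)\xi'=2q(\lambda-v)w<0 .
$$

This makes $v'$ negative just before $\tau$, a contradiction. $\square$

*Proof of Lemma 2.* Here $\kappa>2b$, and $b$ exceeds both $a$ and $\varepsilon$. So $\lambda_1>0$ and $\kappa>\varepsilon$. Define

$$
D=v'-\xi-\varepsilon v=u+\xi-v(\kappa+\varepsilon-v),\qquad E=bv-u .
$$

Using (3), $v'=D+\xi+\varepsilon v$ and $b-a=3\varepsilon$, we obtain

$$
\begin{aligned}
D'&=b\xi-qu+2(\lambda-v)\xi-(\kappa+\varepsilon-2v)v'\\
&=2\varepsilon\xi-qu-(\kappa+\varepsilon-2v)(D+\varepsilon v)\\
&=(2v+\varepsilon-\kappa)D+\varepsilon(\kappa+\varepsilon)v-(2\varepsilon+q)u,
\end{aligned}
$$

where the last line comes from substituting $\xi=D-u+v(\kappa+\varepsilon-v)$. Since $\varepsilon\kappa=b(2\varepsilon+q)$, this is the first of the two identities

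$$
\begin{aligned}
D'&=(2v+\varepsilon-\kappa)D+(2\varepsilon+q)E+\varepsilon^2v,\\
E'&=b(D+\varepsilon v)+qu .
\end{aligned}\tag{7}
$$

The second follows directly from $E'=bv'-b\xi+qu$.

As $t\to-\infty$, (4) shows that $e^{-2\lambda t}E\to b(\nu-1)>0$. By (3) and (4), $e^{-2\lambda t}D$ also has a limit $d$, and $e^{-2\lambda t}D'\to2\lambda d$. The first identity in (7) then gives

$$
(2\lambda+\kappa-\varepsilon)\,d=(2\varepsilon+q)\,b(\nu-1)+\varepsilon^2\nu>0 .
$$

So $D$ and $E$ are both positive for large negative $t$. At the first time when either one vanished, (7) would make its derivative positive, which is impossible. Thus both remain positive.

From $D>0$ we get $v'>\varepsilon v>0$ wherever $p$ is defined. If $v$ never exceeded $\kappa$, then $p$ would exist for all time and $v$ would grow exponentially, a contradiction. Hence $\lambda_1\in A$. $\square$

*Proof of Lemma 3.* Since $\lambda\in A$, there is a time at which $v=\kappa/2$. There $v'>0$ means that $w>\kappa^2/4$, so $\sup\xi>m$ by (5). Now $\xi$ increases while $v<\lambda$ and decreases afterwards. Hence there is a $t_0$ with $\xi(t_0)=m$ and $v(t_0)<\lambda$, and the times in the lemma are exactly those with $t<t_0$.

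Put $\phi=\lambda-v$, so that $\xi'=2\phi\xi$ and $\phi'=\rho-u-2\xi-a\phi-\phi^2$. Then

$$
\begin{aligned}
(\xi\phi^2)'&=\xi'(\rho-u-2\xi)-2a\xi\phi^2,\\
\big[(m-\xi)(\rho-m-u-\xi)\big]'&=-\xi'(\rho-u-2\xi)-(m-\xi)u' .
\end{aligned}
$$

Adding these and using (6), we find that

$$
H'=-2a\xi\phi^2-(m-\xi)u'<0\qquad\text{for } t<t_0 .
$$

Therefore $H(t)>H(t_0)=m\phi(t_0)^2>0$ for $t<t_0$. $\square$

The bound in Theorem 1 is far from sharp: at $(s,q)=(10,8/3)$ there is a homoclinic orbit with $R\approx13.93$ [4]. We have not addressed uniqueness of $R$, or the separate, conditional theorem in [5] on complicated solutions.
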